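# Fourier dimension and sharp Fourier restriction for fractional Brownian graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B:\mathbb R^N\to\mathbb R^d$ be fractional Brownian motion of any index $H\in(0,1)$. We prove that for every Borel set $E$, the graph of $B$ over $E$ almost surely has the same Fourier dimension as $E$. We also solve the problem of Fraser and Sahlsten on lifting measures to the Brownian graph. Finally, we determine all $L^p\to L^q$ Fourier extension estimates for the natural measure on the graph, including the endpoints. For the graph of the Wiener process, the $L^2\to L^q$ estimate holds exactly when $q>3$. It was previously known for $q>4$.

## 1. Introduction

Fix $N,d\ge1$ and $H\in(0,1)$. Let $b$ be the continuous centred Gaussian field on $\mathbb R^N$ with $b(0)=0$ and $\mathbb E|b(t)-b(t')|^2=|t-t'|^{2H}$. Let $B$ consist of $d$ independent copies of $b$. Write
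$$\Gamma(E)=\{(t,B(t)):t\in E\},$$
and let $\mu_\tau$ be the image of a measure $\tau$ under $t\mapsto(t,B(t))$. When $\tau$ is Lebesgue measure on $[0,1]^N$, we write simply $\mu$.

We use $\widehat\sigma(z)=\int e^{-iz\cdot x}d\sigma(x)$ and
$$\dim_F\sigma=\sup\{s\ge0:\widehat\sigma(z)=O(|z|^{-s/2})\}.$$
The Fourier dimension of a Borel set $A$ is the supremum of $\dim_F\sigma$ over probability measures with $\sigma(A)=1$, truncated at the ambient dimension.

### Previous results

Fraser, Orponen and Sahlsten [FOS] showed that a graph over $\mathbb R$ has Fourier dimension at most $1$. Over $\mathbb R^N$ the bound is $N$ [Ma, Theorem 6.10]. For the Wiener process ($N=d=1$, $H=\frac12$), Fraser and Sahlsten [FS] proved that almost surely
$$\widehat\mu(z)=O\big(|z|^{-1/2}\sqrt{\log|z|}\big),\qquad\text{and hence}\quad\dim_F\Gamma([0,1])=1.\tag{1}$$
They asked for a classification of the measures $\tau$ on $[0,1]$ whose Fourier decay, with an exponent $s\le1$, passes to $\mu_\tau$ with every exponent $s'<s$ [FS, Problem 1.4].

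For $N=d=1$, the identity $\dim_F\Gamma([0,1])=1$ was extended to $H>\frac12$ by Lai and Lee [LL] and to $H<\frac12$ by Lee and Tindel [LT]. Their proofs integrate by parts over simplices, using both Lebesgue measure and the ordering of the line.

Fraser and de Orellana [FdO] studied a different field, the additive Brownian sheet. They showed that its graph has Fourier dimension $2$ when there are two parameters. They also posed the restriction problem for Brownian graphs and related random surfaces [FdO, Questions 1.1 and 1.2]: for which $p,q$ does
$$\|\widehat{f\mu}\|_{L^q(\mathbb R^{N+d})}\le C\|f\|_{L^p(\mu)}\quad\text{for all }f\in L^p(\mu)\tag{2}$$
hold? For the Wiener process they obtained (2) for $p=2$ and $q>4$, which is the Stein–Tomas range. They showed that it fails if $q<3$ or $q<3p'/2$, and suggested that $3$ might be the true threshold.

### New results

**Theorem 1.** *Let $N,d\ge1$ and $0<H<1$.*

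*(a) For every nonempty Borel set $E\subset\mathbb R^N$, almost surely*
$$\dim_F\Gamma(E)=\dim_FE.$$

*(b) For every compactly supported probability measure $\tau$ on $\mathbb R^N$, almost surely*
$$\dim_F\mu_\tau=\min\{\dim_F\tau,N\}.$$

*(c) Suppose in addition that $\widehat\tau(\xi)=O(|\xi|^{-s/2})$ with $s>0$, $s\ne N$. Then almost surely, for all $(\xi,\eta)\in\mathbb R^N\times\mathbb R^d$,*
$$|\widehat{\mu_\tau}(\xi,\eta)|\le C_\omega\,\rho^{-\min\{s,N\}/2}(\log\rho)^\kappa,\qquad\rho=2+|\xi|+|\eta|^{1/H}.$$
*Here $\kappa=\frac12$ if $(N,H)=(1,\frac12)$, and $\kappa=\frac12+\frac N{4H}$ otherwise.*

The case $N=d=1$, $E=[0,1]$ of (a) is the dimension theorem of [FS], [LL] and [LT], and (c) contains (1). Part (b) solves [FS, Problem 1.4]: every measure with the assumed decay has the required property. To our knowledge, (a) is new for general $E$ even for the Wiener process, and is new for $E=[0,1]^N$ when $N\ge2$. We do not claim that $\kappa$ is optimal.

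**Theorem 2.** *Let $N,d\ge1$ and $0<H<1$. Almost surely the following holds for all $1\le p\le\infty$ and $1\le q<\infty$. The estimate (2) is true with some finite constant if and only if*
$$q>\Big(1+\frac{Hd}N\Big)\max\{2,p'\},\qquad\frac1p+\frac1{p'}=1.$$

The case $q=\infty$ is trivial, so this settles the restriction problem for $\mu$. For the Wiener process the condition reads $q>\max\{3,3p'/2\}$.

### Methods

Theorem 1 rests on a moment inequality that holds for all complex measures (Proposition 3). As in [FS] we use Itô's formula, but our martingale is indexed by scale rather than time. Such martingales are familiar from Gaussian multiplicative chaos (see [LRV]). Martingale bounds for oscillatory integrals of fractional Brownian motion appear in [CG]. The passage from moments to almost sure decay follows Kahane [Ka].

Theorem 2 combines a large deviation bound for $\mu(A)$ with Maurey's empirical method [Pis]. This use of Maurey's method is modelled on proofs of the restricted isometry property [RV, HR]. Related results for independently constructed random sets are Bourgain's $\Lambda(p)$ theorem [Bo] and the Cantor set estimates of Łaba and Wang [LW].

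Constants denoted by $C$, $c$ or $\lesssim$ are deterministic and depend only on $N,d,H$, and in Section 3 also on $\tau$ and $s$. Random constants are written $C_\omega$.

## 2. A moment inequality

In Sections 2 and 3, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. For $L>0$ put
$$w_L(\zeta)=L^{2H}(L+|\zeta|)^{-N-2H}=L^{-N}w_1(\zeta/L),\qquad\zeta\in\mathbb R^N.$$
There is a constant $C_0$, independent of $L$, with
$$\int w_L\le C_0,\qquad w_L*w_L\le C_0w_L.\tag{3}$$
The second bound holds because one of $|\zeta|$ and $|\xi-\zeta|$ is at least $|\xi|/2$.

**Proposition 3.** *Let $\sigma$ be a compactly supported complex measure on $\mathbb R^N$ and let $p\ge2$. Then*
$$\Big\|\int e^{ib(t)}d\sigma(t)\Big\|_p^2\lesssim p^{2\kappa}\int|\widehat\sigma(\zeta)|^2w_L(\zeta)\,d\zeta$$
*for some $L=L(p,N,H)\ge1$.*

We use the Burkholder–Davis–Gundy inequality with its known order of growth [CK]. If $M$ is a continuous martingale starting at $0$ and $p\ge2$, then
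$$\|M_\infty\|_p^2\le Cp\,\|\langle M,\overline M\rangle_\infty\|_{p/2}\tag{4}$$
with $C$ absolute. The complex case follows from the real one.

Let $m$ be the least integer with $4m\ge N+2H$.

**Lemma 4.** *Let $p\ge2$. Let $U$ be a random smooth function on $\mathbb R^N$ with $\|\partial^\beta U(t)\|_p\le A$ for all $t$ and all $|\beta|\le2m$. Then every deterministic, finitely supported complex measure $\nu$ satisfies*
$$\Big\|\int_{|\zeta|\le1}|\widehat{U\nu}(\zeta)|^2d\zeta\Big\|_{p/2}\lesssim A^2\int|\widehat\nu|^2w_1.$$

*Proof.* Write $\nu=(1-\Delta)^mh$. Then $\int|h|^2\lesssim\int|\widehat\nu|^2w_1<\infty$. By the Leibniz rule for distributions,
$$U\nu=\sum_{|\alpha|+|\beta|\le2m}c_{\alpha\beta}\,\partial^\alpha(h\,\partial^\beta U).$$
Each $h\,\partial^\beta U$ is almost surely in $L^2(\mathbb R^N)$. Since $|\zeta^\alpha|\le1$ on the unit ball, Plancherel's theorem gives
$$\int_{|\zeta|\le1}|\widehat{U\nu}|^2\lesssim\sum_{|\beta|\le2m}\int|h(t)|^2|\partial^\beta U(t)|^2dt.$$
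Now apply Minkowski's inequality in $L^{p/2}(\mathbb P)$. ∎

*Proof of Proposition 3.* We may assume that $\sigma$ has finite support. Indeed, if $\sigma$ is rounded to finer and finer lattices, both sides converge by bounded convergence. Write $|\sigma|$ for the total variation norm.

**Step 1: a martingale in the scale.** Put $k(u)=c_0u^{-N-2H-1}$ for $u>0$. Then $\int_{|\zeta|}^\infty k(u)\,du$ is a multiple of $|\zeta|^{-N-2H}$. By scaling and rotation invariance, we can choose $c_0$ so that
$$\int_0^\infty k(u)\int_{|\zeta|\le u}|e^{i\zeta\cdot t}-1|^2d\zeta\,du=|t|^{2H}.\tag{5}$$
Put
$$v(r)=\int_r^\infty k(u)\,|\{|\zeta|\le u\}|\,du=c_1r^{-2H}.$$

Let $W,W'$ be independent real white noises on $(0,\infty)\times\mathbb R^N$. Fix $a>0$. For $a\le r\le\infty$ define
$$X_r(t)=\iint_{a<u\le r,\ |\zeta|\le u}\sqrt{k(u)}\,\big(\cos(\zeta\cdot t)\,W(du\,d\zeta)+\sin(\zeta\cdot t)\,W'(du\,d\zeta)\big).$$
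For each $t$, this is a continuous $L^2$-bounded martingale in $r$, and
$$d\langle X(t),X(t')\rangle_u=k(u)\int_{|\zeta|\le u}e^{-i\zeta\cdot(t-t')}d\zeta\,du.$$
In particular $d\langle X(t)\rangle_u=-dv(u)$. By (5), the finite-dimensional distributions of $X_\infty-X_\infty(0)$ converge to those of $b$ as $a\to0$.

By Itô's formula, $Z_r(t)=\exp(iX_r(t)-v(r)/2)$ satisfies $dZ_r(t)=iZ_r(t)\,dX_r(t)$. Hence
$$M_r(\xi)=\int e^{-i\xi\cdot t}Z_r(t)\,d\sigma(t)$$
is a martingale bounded by $|\sigma|$. It satisfies $|M_a(\xi)|\le e^{-v(a)/2}|\sigma|$ and
$$\langle M(\xi),\overline{M(\xi)}\rangle_\infty=\int_a^\infty k(u)\int_{|\zeta|\le u}|M_u(\xi+\zeta)|^2d\zeta\,du.$$
Set $S(\xi)=\|M_\infty(\xi)\|_p^2$. By (4) and Minkowski's inequality,
$$S(\xi)\le2e^{-v(a)}|\sigma|^2+Cp\int_a^\infty k(u)\,\Big\|\int_{|\zeta|\le u}|M_u(\xi+\zeta)|^2d\zeta\Big\|_{p/2}du.\tag{6}$$
Let $L=(Kp)^{1/(2H)}$, where $K\ge1$ will be chosen in Step 4. The constants in Steps 2 and 3 do not depend on $K$, $p$ or $a$. Put $\Phi=|\widehat\sigma|^2*w_L$.

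**Step 2: the scales $u\le L$.** For fixed $u\le L$, the stationary field $X_u$ has compactly supported spectral measure, so it has a smooth version. For $1\le|\alpha|\le2m$, the centred Gaussian variable $\partial_t^\alpha[X_u(t/L)]$ has variance at most
$$CL^{-2|\alpha|}\int_0^Lr^{2|\alpha|-2H-1}dr\lesssim L^{-2H}\le1/p.$$
Its $L^{2mp}(\mathbb P)$ norm is therefore $O(1)$.

Let $U(t)=\exp(iX_u(t/L))$. For $|\beta|\le 2m$, the derivative $\partial^\beta U$ is $U$ times a polynomial of degree at most $2m$ in these Gaussian variables. By Hölder's inequality, $U$ satisfies the hypothesis of Lemma 4 with $A=O(1)$.

Let $\nu$ be the image of $e^{-i\xi\cdot t}d\sigma(t)$ under $t\mapsto Lt$. Then
$$\widehat\nu(\zeta)=\widehat\sigma(\xi+L\zeta),\qquad\widehat{U\nu}(\zeta)=e^{v(u)/2}M_u(\xi+L\zeta).$$
Lemma 4 gives
$$\Big\|\int_{|\zeta|\le L}|M_u(\xi+\zeta)|^2d\zeta\Big\|_{p/2}\lesssim e^{-v(u)}L^N\Phi(\xi).$$
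Since $\int_0^\infty k(u)e^{-v(u)}du<\infty$, these scales contribute at most $C_1pL^N\Phi(\xi)$ to (6).

**Step 3: the scales $u>L$.** By the martingale property, $\|M_u(\xi+\zeta)\|_p^2\le S(\xi+\zeta)$. Moreover,
$$\int_{\max\{L,|\zeta|\}}^\infty k(u)\,du\lesssim L^{-2H}w_L(\zeta)=\frac{w_L(\zeta)}{Kp}.$$
By Minkowski's inequality and Tonelli's theorem, these scales contribute at most $C_2K^{-1}(S*w_L)(\xi)$ to (6).

**Step 4: absorption.** We have shown that $S\le\Psi+TS$, where
$$\Psi=2e^{-v(a)}|\sigma|^2+C_1pL^N\Phi,\qquad Tg=C_2K^{-1}\,g*w_L.$$
Take $K=\max\{1,2C_0C_2\}$. The operator $T$ preserves order, and (3) gives $T1\le\frac12$ and $T\Psi\le\frac12\Psi$. Since $S\le|\sigma|^2$, iteration yields $S\le2\Psi+2^{-j}|\sigma|^2$ for every $j$. Thus $S\le2\Psi$.

Now take $\xi=0$ and let $a\to0$, so that $v(a)\to\infty$. The bounded variables
$$|M_\infty(0)|=\Big|\int e^{i(X_\infty(t)-X_\infty(0))}d\sigma(t)\Big|$$
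converge in law to $|\int e^{ib}d\sigma|$. Since $pL^N\lesssim p^{1+N/(2H)}$, this proves the proposition with $\kappa=\frac12+\frac N{4H}$.

**Step 5: the case $(N,H)=(1,\frac12)$.** Put $F=\int e^{ib}d\sigma$. Translating $\sigma$ changes neither $|\widehat\sigma|$ nor the law of $|F|$, so we may assume that $\sigma$ is supported in $(0,\infty)$. In the Brownian filtration,
$$F_r:=\mathbb E[F\mid\mathcal F_r]=\int e^{ib(t\wedge r)-(t-r)_+/2}\,d\sigma(t),$$
and Itô's formula gives
$$dF_r=ie^{ib(r)}\Big(\int_{t>r}e^{-(t-r)/2}d\sigma(t)\Big)db(r).$$
The total bracket of $(F_r)$ with its conjugate is deterministic, so it equals $\mathbb E|F-\mathbb EF|^2$. By (4),
$$\|F\|_p^2\lesssim p\,\mathbb E|F|^2=p\iint e^{-|t-t'|/2}d\sigma(t)\,d\overline\sigma(t')=\frac p{2\pi}\int\frac{|\widehat\sigma(\zeta)|^2}{\zeta^2+1/4}\,d\zeta.$$
This is the claim with $\kappa=\frac12$ and $L=1$. ∎

## 3. Proof of Theorem 1

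**Part (c).** Let $s_0=\min\{s,N\}$. Suppose $\eta\ne0$ and put $\lambda=|\eta|^{1/H}$. The fields $-\eta\cdot B(t)$ and $b(\lambda t)$ have the same law. Apply Proposition 3 to the image of $e^{-i\xi\cdot t}d\tau(t)$ under $t\mapsto\lambda t$. With $\ell=L\lambda\ge\lambda$, this gives
$$\|\widehat{\mu_\tau}(\xi,\eta)\|_p^2\lesssim p^{2\kappa}\int(1+|y|)^{-s}\,w_\ell(\xi-y)\,dy.$$

Let $r=|\xi|+\ell$. The region $|y|>r/2$ contributes $O(r^{-s_0})$ to the integral. On the region $|y|\le r/2$ we have
$$w_\ell(\xi-y)\le(\ell+|\xi-y|)^{-N}\le(r/2)^{-N}.$$
Since $s\ne N$, we also have $\int_{|y|\le r/2}(1+|y|)^{-s}dy\lesssim r^{N-s_0}$. So the whole integral is $O(r^{-s_0})$. Combining this with $|\widehat{\mu_\tau}|\le1$, we obtain
$$\|\widehat{\mu_\tau}(\xi,\eta)\|_p\le C_3\,p^\kappa\rho^{-s_0/2}\qquad(p\ge2).\tag{7}$$
For $\eta=0$, (7) follows directly from the hypothesis on $\tau$.

For dyadic $R\ge2$, the set $\{R\le\rho<2R\}$ has an $R^{-N}$-dense subset with at most $R^{C_4}$ points. Take $p=(C_4+3)\log R\ge2$. By (7) and Markov's inequality, the probability that
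$$|\widehat{\mu_\tau}|>eC_3\,p^\kappa R^{-s_0/2}$$
at one of these points is at most $R^{C_4}e^{-p}=R^{-3}$. By Borel–Cantelli, almost surely this happens for only finitely many $R$.

Since $\mu_\tau$ has compact support, $\widehat{\mu_\tau}$ is Lipschitz. Passing from the dense subset to the whole set therefore costs at most $C_\omega R^{-N}$. This proves (c).

**Upper bounds in (a) and (b).** These are known and deterministic (see [FOS], [Ma], [DL]), but we include the short proof. Every probability measure on $\Gamma(E)$ equals $\mu_\tau$, where $\tau$ is its projection to $\mathbb R^N$ and $\tau(E)=1$. Suppose that $\widehat{\mu_\tau}(z)=O(|z|^{-s/2})$. Since $\widehat\tau(\xi)=\widehat{\mu_\tau}(\xi,0)$, we have $s\le\dim_F\tau$.

If $s>N$, then $\tau$ has a density $f\in L^2$. For every $\eta$, Plancherel's theorem applied to $e^{-i\eta\cdot B}f$ gives
$$(2\pi)^N\int|f|^2=\int|\widehat{\mu_\tau}(\xi,\eta)|^2d\xi=O\big((1+|\eta|)^{N-s}\big).$$
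Letting $|\eta|\to\infty$ gives $f=0$, a contradiction. So $s\le\min\{\dim_F\tau,N\}\le\dim_FE$.

**Lower bounds in (a) and (b).** We may assume that the dimensions on the right are positive. Since $\rho\gtrsim|\xi|+|\eta|$, part (b) follows by applying (c) along a sequence $s\uparrow\min\{\dim_F\tau,N\}$.

For (a), let $0<s<\dim_FE$. Choose a probability measure $\tau$ with $\tau(E)=1$ and $\widehat\tau(\xi)=O(|\xi|^{-s/2})$. Multiplication by a nonnegative function in $C_c^\infty$ preserves this decay, so we may assume that $\tau$ has compact support. By (b), $\dim_F\Gamma(E)\ge s$ almost surely. Let $s\uparrow\dim_FE$ along a sequence. ∎

## 4. Proof of Theorem 2: sufficiency

From now on, $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^n)$ and $|A|$ is Lebesgue measure. We write
$$n=N+d,\qquad D=N+Hd,\qquad\theta=N/D,\qquad q_*=2D/N,\qquad\Omega_R=[-R,R]^n.$$
Note that $q_*>2$ and $1/q_*'=1-\theta/2$.

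### 4.1. The mass of a fixed set

**Lemma 5.** *For every Borel set $A\subset\mathbb R^n$ and every $u\ge1$,*
$$\mathbb P\big(\mu(A)>C|A|^\theta u^{1-\theta}\big)\le3^Ne^{-u}.$$

*Proof.* If $|A|=0$ then $\mathbb E\mu(A)=0$, and if $|A|\ge u$ the claim is trivial. Otherwise put $\delta=(|A|/u)^{1/D}\in(0,1)$, so that $\delta^Nu=|A|^\theta u^{1-\theta}$.

Partition $[0,1]^N$ into the nonempty sets
$$Q_j=\delta(j+[0,1)^N)\cap[0,1]^N,\qquad j\in\mathbb Z_{\ge0}^N.$$
The set $Q_0$ contributes at most $\delta^N$ to $\mu(A)$. Split the other indices into their residue classes modulo $3$, and let $J$ be one class. It suffices to show that, with probability at least $1-e^{-u}$, the sets $Q_j$ with $j\in J$ contribute $O(\delta^Nu)$.

Fix a real $\psi\in C_c^\infty((-1,2)^N)$ that equals $1$ on $[0,1]^N$, and put $\psi_j(t)=\psi(t/\delta-j)$. For $j\in J$, these functions have disjoint supports and vanish at $0$. We claim that every finitely supported real measure $\nu$ satisfies
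$$c^2\delta^{2H}\sum_{j\in J}\Big(\int\psi_j\,d\nu\Big)^2\le\operatorname{Var}\int b\,d\nu.\tag{8}$$
The argument is a variant of Pitt's proof of local nondeterminism [Pit].

Adding a point mass at $0$ changes neither side of (8), so we may assume $\nu(\mathbb R^N)=0$. By (5), the right side is then a constant multiple of $\int|\widehat\nu(\zeta)|^2|\zeta|^{-N-2H}d\zeta$. For $\varphi=\sum_{j\in J}a_j\psi_j$ with real $a_j$, we have
$$\int|\widehat\varphi(\zeta)|^2|\zeta|^{N+2H}d\zeta\lesssim\delta^{-2H}\sum a_j^2.$$
To see this, rescale to $\delta=1$, bound the integral by $C\sum_{|\beta|\le2m}\int|\partial^\beta\varphi|^2$, and use the disjointness of the supports. Fourier inversion and Cauchy–Schwarz now give
$$\Big(\int\varphi\,d\nu\Big)^2\lesssim\delta^{-2H}\Big(\sum a_j^2\Big)\operatorname{Var}\int b\,d\nu.$$
Taking $a_j=\int\psi_j\,d\nu$ proves (8).

By (8), the kernel $\mathbb E[b(t)b(t')]-c^2\delta^{2H}\sum_{j\in J}\psi_j(t)\psi_j(t')$ is positive semidefinite. We may therefore realise $B$ as
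$$B=B'+c\,\delta^H\sum_{j\in J}\gamma_j\psi_j,$$
where the $\gamma_j$ are independent standard Gaussian vectors in $\mathbb R^d$, independent of the Gaussian field $B'$. The increments of $B'$ have variance at most those of $B$, so $B'$ can be taken continuous.

On $Q_j$ we have $B=B'+c\delta^H\gamma_j$. Hence, conditionally on $B'$, the variables
$$Y_j=\delta^{-N}\,|\{t\in Q_j:(t,B(t))\in A\}|\in[0,1],\qquad j\in J,$$
are independent. The density of $c\delta^H\gamma_j$ is $O(\delta^{-Hd})$, so Fubini's theorem gives
$$\sum_{j\in J}\mathbb E[Y_j\mid B']\le C\delta^{-D}|A|=Cu.$$
Since $e^y\le1+2y$ on $[0,1]$, it follows that $\mathbb E\exp(\sum Y_j)\le e^{2Cu}$. By Markov's inequality, $\sum Y_j\le(2C+1)u$ with probability at least $1-e^{-u}$. ∎

### 4.2. Maurey's approximation

**Lemma 6.** *Let $R\ge2$ and $R^{-n}\le h\le1$. There is a finite deterministic family $\mathcal P(R,h)$ of continuous functions, with*
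$$\log\#\mathcal P(R,h)\lesssim h^{-2}\log^2R,$$
*that has the following property. If $g$ is supported in $\Omega_R$ and $\|g\|_1=1$, then some $P\in\mathcal P(R,h)$ satisfies $|\widehat g-P|\le h/4$ on $\Omega_R$.*

*Proof.* Let $\varepsilon=h/(32\sqrt n\,R)$. Fix $\varepsilon$-dense subsets $\mathcal N$ of $\Omega_R$ and $\mathcal N'$ of the unit circle, each with at most $R^C$ points. Let $z_1,\dots,z_k$ be independent points with density $|g|$, and put
$$P_0(x)=\frac1k\sum_{l=1}^k\alpha_le^{-iz_l\cdot x},\qquad\alpha_l=\frac{g(z_l)}{|g(z_l)|}.$$
The mean of $P_0(x)$ is $\widehat g(x)$. By Hoeffding's inequality, the event $|P_0(x)-\widehat g(x)|>h/8$ has probability at most $4e^{-ckh^2}$. Take $k=\lceil C'h^{-2}\log R\rceil$ with $C'$ large. Then some outcome satisfies $|P_0-\widehat g|\le h/8$ on all of $\mathcal N$.

Both $P_0$ and $\widehat g$ are $\sqrt n\,R$-Lipschitz. Rounding each $z_l$ to $\mathcal N$ and each $\alpha_l$ to $\mathcal N'$ changes $P_0$ by at most $(1+\sqrt n\,R)\varepsilon$ on $\Omega_R$. The rounded sum $P$ therefore satisfies
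$$|P-\widehat g|\le h/8+4\sqrt n\,R\varepsilon=h/4\quad\text{on }\Omega_R.$$
Let $\mathcal P(R,h)$ consist of all possible rounded sums. There are at most $R^{2Ck}$ of them. ∎

### 4.3. A local estimate at the critical exponent

**Proposition 7.** *Almost surely, for all sufficiently large dyadic $R$ and all $g\in L^{q_*'}$ supported in a translate of $\Omega_R$,*
$$\|\widehat g\|_{L^2(\mu)}\lesssim(\log R)^{5/2}\|g\|_{q_*'}.$$

*Proof.* For dyadic $R\ge2$, dyadic $h\in[R^{-n},1]$ and $P\in\mathcal P(R,h)$, consider the deterministic set
$$A_P=\{x\in\Omega_R:|P(x)|>h/2\}.$$
Apply Lemma 5 with $u=C'h^{-2}\log^2R$, where $C'$ is so large that $u\ge1+\log\#\mathcal P(R,h)+\log R$. For a given $R$, the probability of a failure for some $h$ and $P$ is $O(R^{-1}\log R)$. This is summable over dyadic $R$. Hence almost surely, for all large dyadic $R$, we have $\operatorname{supp}\mu\subset\Omega_R$ and
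$$\mu(A_P)\lesssim|A_P|^\theta\,(h^{-2}\log^2R)^{1-\theta}\quad\text{for all }h\text{ and }P.\tag{9}$$
The rest of the proof is deterministic. Translating $g$ does not change $|\widehat g|$, so we assume that $g$ is supported in $\Omega_R$.

First let $g\in L^2$ with $\|g\|_1=1$. Given $h$, choose $P$ by Lemma 6. Then
$$\{|\widehat g|>h\}\cap\Omega_R\subset A_P\subset\{|\widehat g|>h/4\}.$$
The second inclusion and Plancherel's theorem give $|A_P|\lesssim h^{-2}\|g\|_2^2$. The first inclusion and (9) then give
$$h^2\mu\{|\widehat g|>h\}\lesssim\|g\|_2^{2\theta}\log^2R.$$
There are $O(\log R)$ values of $h$. Also $|\widehat g|\le1$ and $\|g\|_2^2\ge(2R)^{-n}$. Therefore
$$\int|\widehat g|^2d\mu\le R^{-2n}+4\sum_hh^2\mu\{|\widehat g|>h\}\lesssim\|g\|_2^{2\theta}\log^3R.$$
By homogeneity, every $g\in L^2$ supported in $\Omega_R$ satisfies
$$\|\widehat g\|_{L^2(\mu)}\lesssim(\log R)^{3/2}\,\|g\|_2^\theta\,\|g\|_1^{1-\theta}.\tag{10}$$

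Now let $\|g\|_{q_*'}=1$. The part of $g$ where $|g|>1$ or $|g|\le R^{-n}$ has $L^1$ norm at most $1+2^n$, so its Fourier transform is $O(1)$. The remainder is a sum of $O(\log R)$ pieces
$$g_j=g\,\mathbf 1_{\{2^{-j-1}<|g|\le2^{-j}\}}.$$
The piece $g_j$ is nonzero on a set of measure $O(2^{jq_*'})$. Hence
$$\|g_j\|_2^\theta\,\|g_j\|_1^{1-\theta}\lesssim2^{-j}\,2^{jq_*'(1-\theta/2)}=1.$$
Apply (10) to each piece and sum. ∎

### 4.4. From local to global

We use Tomas's dyadic decomposition [To]. Write $1=\sum_R\chi_R$ over $R=1,2,4,\dots$, a standard smooth partition of unity on $\mathbb R^n$. Here $\chi_R$ vanishes for $|z|\ge2R$, and also for $|z|\le R/2$ when $R\ge2$. By scaling,
$$\chi_R(z)=\int e^{iz\cdot y}\phi_R(y)\,dy\quad\text{with}\quad\|\phi_R\|_1\lesssim1.$$
Put $K_R(z)=\chi_R(z)\widehat\mu(-z)$. For bounded, compactly supported $g$ and $G$, Fubini's theorem gives
$$\langle g*K_R,G\rangle=\iint\widehat g(x+y)\,\overline{\widehat G(x+y)}\,d\mu(x)\,\phi_R(y)\,dy.\tag{11}$$

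Tile $\mathbb R^n$ by cubes $Q$ of side $2R$. The pairing $\langle(g\mathbf 1_Q)*K_R,G\mathbf 1_{Q'}\rangle$ vanishes unless $Q$ and $Q'$ coincide or touch, which we write as $Q\sim Q'$. The shift by $y$ in (11) is a modulation of $g$ and $G$, so it preserves their supports and norms. For large $R$, Cauchy–Schwarz and Proposition 7 therefore give
$$|\langle g*K_R,G\rangle|\lesssim(\log R)^5\sum_{Q\sim Q'}\|g\mathbf 1_Q\|_{q_*'}\|G\mathbf 1_{Q'}\|_{q_*'}\lesssim(\log R)^5\|g\|_{q_*'}\|G\|_{q_*'}.$$
The last step uses Cauchy–Schwarz and $q_*'\le2$. Young's inequality covers the finitely many remaining values of $R$. Thus, for all dyadic $R$,
$$\|g*K_R\|_{q_*}\le C_\omega(\log2R)^5\|g\|_{q_*'}.$$

The Fourier transform of Lebesgue measure on $[0,1]^N$ is $O(|\xi|^{-1})$. Theorem 1(c) with $s=2/3$ gives $\|K_R\|_\infty\le C_\omega R^{-1/4}$, and so
$$\|g*K_R\|_\infty\le C_\omega R^{-1/4}\|g\|_1.$$

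By the Riesz–Thorin theorem, for every $q>q_*$ the $L^{q'}\to L^q$ norms of these convolution operators are summable over dyadic $R$. Hence
$$\|\widehat g\|_{L^2(\mu)}^2=\sum_R\langle g*K_R,g\rangle\le C_{\omega,q}\|g\|_{q'}^2.$$
By duality, (2) holds for $p=2$ and all $q>q_*$, on a single event of probability one.

Since $\mu$ is a probability measure, the same follows for all $p\ge2$. Finally, let $1<p<2$ and $q>Dp'/N$. Then $q_0=2q/p'>q_*$. Interpolating the $L^2\to L^{q_0}$ bound with the trivial $L^1\to L^\infty$ bound gives (2). This proves sufficiency.

## 5. Proof of Theorem 2: necessity

### 5.1. The condition $q>q_*$

We show that almost surely $\widehat\mu\notin L^{q_*}$. As $\widehat\mu$ is bounded, the function $f=1$ then violates (2) for all $p$ and all $q\le q_*$. The argument is an anisotropic version of that of Agranovsky and Narayanan [AN].

For $0<\delta\le1$, let $G_\delta(\xi,\eta)=\exp\big(-(\delta^2|\xi|^2+\delta^{2H}|\eta|^2)/4\big)$. Then
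$$I_\delta:=\delta^{Hd}\int|\widehat\mu|^2G_\delta=c\,\delta^{-N}\iint_{[0,1]^{2N}}\exp\Big(-\frac{|t-t'|^2}{\delta^2}-\frac{|B(t)-B(t')|^2}{\delta^{2H}}\Big)dt\,dt'.$$
The pairs with $|t-t'|\le\delta$ form a set of measure at least $c\delta^N$. Let $V_\delta$ be the average of $\delta^{-2H}|B(t)-B(t')|^2$ over this set. Jensen's inequality gives $I_\delta\gtrsim e^{-V_\delta}$. Since $\mathbb EV_\delta\le d$, Fatou's lemma shows that $\liminf_kV_{1/k}<\infty$ almost surely. So $\limsup_kI_{1/k}>0$ almost surely.

Suppose that $\widehat\mu\in L^{q_*}$. The exponent conjugate to $q_*/2$ is $D/(Hd)$, and $\|G_\delta\|_{D/(Hd)}=C\delta^{-Hd}$. For every $R>0$, Hölder's inequality gives
$$I_\delta\lesssim\delta^{Hd}R^n+\|\widehat\mu\,\mathbf 1_{\{|z|>R\}}\|_{q_*}^2.$$
Letting $\delta\to0$ and then $R\to\infty$ shows that $I_\delta\to0$, a contradiction.

### 5.2. The condition $q>Dp'/N$

We use a Knapp example, as in [FdO]. To reach the endpoint, we place it at scales where $B$ is unusually flat. We claim that almost surely
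$$\Lambda:=\liminf_{k\to\infty}\,k^H\sup_{[0,1/k]^N}|B|=0.\tag{12}$$

Let $\varepsilon>0$. By self-similarity and the reverse Fatou lemma,
$$\mathbb P(\Lambda\le\varepsilon)\ge\mathbb P\Big(\sup_{[0,1]^N}|B|\le\varepsilon\Big).$$
The right side is positive, because a centred Gaussian measure on a separable Banach space charges every ball about $0$.

By (5), we may realise each coordinate of $B$, using independent white noises, as
$$\iint_{|\zeta|\le u}\sqrt{k(u)}\,\big((\cos(\zeta\cdot t)-1)\,W(du\,d\zeta)+\sin(\zeta\cdot t)\,W'(du\,d\zeta)\big),$$
with $k(u)$ as in Section 2. For each integer $j$, the part of this integral with $u\le j$ has a smooth version vanishing at $0$. That part is $O(|t|)=o(|t|^H)$ near $0$, so it does not affect $\Lambda$. By Kolmogorov's zero–one law, $\mathbb P(\Lambda\le\varepsilon)=1$. This proves (12).

Thus, almost surely, for every $\varepsilon>0$ there is $\delta\le1$ with $|B|\le\varepsilon\delta^H$ on $[0,\delta]^N$. Let $f$ be the indicator function of $\Gamma([0,\delta]^N)$. If
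$$|\xi|\le\frac1{2\sqrt N\,\delta}\quad\text{and}\quad|\eta|\le\frac1{2\varepsilon\delta^H},$$
then $|\xi\cdot t+\eta\cdot B(t)|\le1$ on $[0,\delta]^N$, and so $|\widehat{f\mu}(\xi,\eta)|\ge\delta^N/2$. Therefore
$$\frac{\|\widehat{f\mu}\|_q}{\|f\|_{L^p(\mu)}}\gtrsim\varepsilon^{-d/q}\,\delta^{N/p'-D/q}.$$
If $q<\infty$ and $q\le Dp'/N$, the exponent of $\delta$ is nonpositive. The right side is then at least $\varepsilon^{-d/q}$, which is unbounded as $\varepsilon\to0$. So (2) fails. This completes the proof of Theorem 2. ∎
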